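\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dl}{del}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{A simplex comparison inequality for Voronoi and Delaunay errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic set in $\R^n$ has a mean quantization error $Q$, measured on its Voronoi cells, and a mean interpolation error $I$, measured on its Delaunay cells. We prove in every dimension that $Q/I$ is at most the corresponding ratio for a regular simplex. Hence Gruber's constants for best approximation by circumscribed and inscribed polytopes satisfy $\dv_n\le c_n\dl_n$, with an explicit $c_n<1$ that is exact for $n=1,2$ and optimal up to $O(1/n)$. We also extend the covering bound of Coxeter, Few and Rogers to all intrinsic volumes of the Voronoi cells.

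\medskip
\noindent\textbf{Keywords.} Voronoi tessellation, Delaunay tessellation, Simplex bound, Polytopal approximation
\end{abstract}

\section{Introduction}

Best volume approximation of a smooth convex body in $\R^{n+1}$ is governed by two constants introduced by Gruber \cite{Gr}. The Dirichlet--Voronoi number $\dv_n$ corresponds to circumscribed polytopes with a given number of facets, and the Delone number $\dl_n$ to inscribed polytopes with a given number of vertices. The first is also the constant of optimal quadratic quantization \cite{Za}, and the second measures the error of optimal linear interpolation (see \cite{CX}). Their values are known only for $n=1,2$, where the extremal sets come from tilings by regular simplices.

For $n\ge3$ there is no such tiling, but the regular simplex still gives bounds. This was shown for packings by Rogers \cite{Ro} and for coverings by Coxeter, Few and Rogers \cite{CFR}, and it was conjectured for quantizers by Conway and Sloane \cite{CS}. Much less is known about the relation between Gruber's two constants. The inequality $\dv_n\le\dl_n$ is elementary, and the estimates in \cite{Za,MS1,MS2} leave room for any gap between zero and a multiple of $\log n$.

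We show that the regular simplex also bounds the ratio of the two errors, for each individual point set. A non-empty set $X\subset\R^n$ is \emph{periodic} if it is a finite union of translates of a lattice of full rank. Put
\begin{equation}\label{se}
s(x)=\min_{p\in X}|x-p|^2,\qquad e(y)=\min\sum_i\lambda_i|p_i-y|^2,
\end{equation}
where the second minimum is over all convex combinations $y=\sum_i\lambda_ip_i$ of points of $X$. Let $Q(X)$ and $I(X)$ be the mean values of $s$ and $e$, and write $H_m=1+\frac12+\dots+\frac1m$.

\begin{teo}\label{main}
For every $n\ge1$ and every periodic set $X\subset\R^n$,
\begin{equation}\label{mainineq}
\frac{1}{n+1}\,I(X)\le Q(X)\le c_n\,I(X),\qquad
c_n=\frac{(n+2)(n+3-2H_{n+2})}{n(n+1)}.
\end{equation}
The constant on the left is best possible. Equality holds on the right if and only if $n=1$, or $n=2$ and $X$ is a translate of a hexagonal lattice. Moreover,
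\begin{equation}\label{divdel}
\dv_n\le c_n\dl_n .
\end{equation}
\end{teo}

\section{Some notations and tools from Discrete Geometry}

We write $|F|$ for the volume of a polytope $F$ in its own dimension, with $|F|=1$ if $F$ is a point, and $\kappa_n$ for the volume of the unit ball. The set $X$ is always periodic with respect to a lattice $\Lambda$. We denote by $\rho$ its number of points per unit volume and by $\mu=\max\sqrt s$ its covering radius.

The functions in \eqref{se} also make sense for a finite set $Y$, and we then call them $s_Y$ and $e_Y$. Gruber's constants are
\[
\dv_n=\lim_{N\to\infty}N^{2/n}\inf_{\#Y=N}\int_{[0,1]^n}s_Y,\qquad
\dl_n=\lim_{N\to\infty}N^{2/n}\inf_{\#Y=N}\int_{[0,1]^n}e_Y,
\]
where $\conv Y\supset[0,1]^n$ in the second infimum. Let $K\subset\R^{n+1}$ be a convex body with $C^2$ boundary, positive curvature and affine surface area $\Omega(K)$. The least volume error of a circumscribed polytope with $N$ facets is asymptotic to $\frac12\dv_n\Omega(K)^{(n+2)/n}N^{-2/n}$. The same formula with $\dl_n$ holds for inscribed polytopes with $N$ vertices \cite{Gr}. The known values are
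\[
\dv_1=\frac1{12},\qquad \dl_1=\frac16,\qquad \dv_2=\frac5{18\sqrt3},\qquad \dl_2=\frac1{2\sqrt3}.
\]
Since $c_1=1/2$ and $c_2=5/9$, equality holds in \eqref{divdel} for $n=1,2$.

In general, Zador \cite{Za} proved that
\begin{equation}\label{zador}
\frac n{n+2}\,\kappa_n^{-2/n}\le\dv_n\le\Gamma\Big(1+\frac2n\Big)\kappa_n^{-2/n}
\end{equation}
(see also \cite{HK}), and Mankiewicz and Sch\"utt \cite{MS1,MS2} proved that
\begin{equation}\label{ms}
\frac n{n+2}\,\kappa_n^{-2/n}\le\dl_n\le\frac n{n+2}\,\frac{\Gamma(n+2+\frac2n)}{(n+1)!}\,\kappa_n^{-2/n}.
\end{equation}
The two lower bounds coincide, so these estimates do not separate the constants in any dimension. For the analogous constants of polytopes in arbitrary position we refer to Gorodzha, Hoehner and Kur \cite{GHK}.

We recall the duality between the two tessellations. A \emph{Delaunay face} $\tau$ is the convex hull of the set of all points of $X$ nearest to some $x\in\R^n$. It is a polytope inscribed in a sphere, and it need not be a simplex. Its dual is the Voronoi face
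\[
\tau^*=\{x\in\R^n:\ |x-p|^2=s(x)\text{ for every vertex $p$ of }\tau\}.
\]
The map $\tau\mapsto\tau^*$ is a bijection that reverses inclusion. If $\dim\tau=k$, then $\dim\tau^*=n-k$. The affine hulls of $\tau$ and $\tau^*$ are orthogonal and meet at the circumcenter $c_\tau$ of $\tau$, which may lie outside both faces. We write $R_\tau$ for the circumradius and $\D_k$ for a set of representatives, modulo $\Lambda$, of the $k$-dimensional Delaunay faces.

\begin{defin}\label{def}
For $0\le k\le n$ and a $\Lambda$-invariant function $g(\tau,x,y)$, let
\[
\langle g\rangle_k=\frac1{\binom nk\det\Lambda}\sum_{\tau\in\D_k}\int_{\tau^*}\int_\tau g(\tau,x,y)\,dy\,dx .
\]
We put $s_k=\langle s(x)\rangle_k$, $e_k=\langle e(y)\rangle_k$ and $r_k=\langle R_\tau^2\rangle_k$. For $k\ge1$ we define $a_k>0$ and $D_k$ by
\begin{equation}\label{ak}
e_k=\frac{k}{2(k+2)}\,a_k^2,\qquad r_k=\frac{k+2}{k+1}\,e_k+D_k .
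\end{equation}
\end{defin}

Thus $s_0=Q(X)$, $e_n=I(X)$, $e_0=r_0=0$ and $s_n=r_n$. We shall see that $\langle1\rangle_k=1$, a fact that appears in the work of Edelsbrunner and Nikitenko \cite{EN}. If the $k$-faces are simplices, then $a_k^2$ is their mean squared edge length and $D_k$ is the mean squared distance from centroid to circumcenter.

Theorem \ref{main} will be deduced from the following two identities.

\begin{teo}\label{ident}
For every periodic set $X\subset\R^n$,
\begin{equation}\label{energy}
Q(X)=\frac1{n+1}\sum_{k=1}^n e_k ,
\end{equation}
and for $2\le k\le n$,
\begin{equation}\label{mono}
a_k^2-a_{k-1}^2=\frac{4(k+1)}{k(k-1)}\,D_k\ge0 .
\end{equation}
\end{teo}

Formula \eqref{energy} is a periodic real analogue of the expression of the Monge--Amp\`ere energy as an average of mixed integrals (see \cite{BB}). For $n=2$, Theorem \ref{ident} amounts to the formula for the Voronoi functional of a triangle studied by Edelsbrunner, Glazyrin, Musin and Nikitenko \cite{EGMN}. In higher dimensions, the decomposition of a Delaunay cell along the circumcenters of its faces has terms of both signs. We avoid this by changing the dimension one step at a time and averaging over the whole tessellation after each step, so that only the positive weights $|\tau||\tau^*|$ enter the estimates.

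The monotonicity in \eqref{mono} also gives information on the shape of the Voronoi cells. Let $V_j$ be the $j$th intrinsic volume and let
\[
W_j(X)=\frac1{\det\Lambda}\sum_{\tau\in\D_0}V_j(\tau^*).
\]
Then $W_0(X)=\rho$, and $W_{n-1}(X)$ is the area of the cell walls per unit volume. For a vertex $p$ of a polytope $T$, let $\alpha(T,p)$ be the solid angle at $p$, measured in $\aff T$ and normalized so that the full angle is $1$. For the regular $k$-simplex $T_k$ with unit edges put
\[
\theta_k=\frac1{|T_k|}\sum_p\alpha(T_k,p).
\]

\begin{teo}\label{intr}
For every periodic set $X\subset\R^n$ and $1\le k\le n$,
\begin{equation}\label{intrineq}
W_{n-k}(X)\ge\binom nk\theta_k\left(\frac n{2(n+2)I(X)}\right)^{k/2}
\ge\binom nk\theta_k\left(\frac n{2(n+1)\mu^2}\right)^{k/2}.
\end{equation}
Furthermore,
\begin{equation}\label{twosided}
\frac{n^2(n+3-2H_{n+2})}{2(n+1)\,W_{n-1}(X)^2}\le Q(X)\le\frac{n+3-2H_{n+2}}{n}\,\mu^2 .
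\end{equation}
\end{teo}

For $k=n$, the inequality between the outer terms of \eqref{intrineq} is the theorem of Coxeter, Few and Rogers. The whole case $k=n$ follows from their argument, while the cases $k<n$ need \eqref{mono}. For packings, a simplex bound for the surface area of Voronoi cells was obtained by Bezdek \cite{Be}.

\begin{cor}\label{cor}
For every $n$ we have $\dl_n\ge\frac n{2(n+2)}\theta_n^{2/n}$. As $n\to\infty$,
\[
\frac{\dv_n}{\dl_n}=c_n-O\Big(\frac1n\Big),\qquad \dl_n-\dv_n=\frac{\log n}{\pi e}+O(1).
\]
In particular, $c_n$ cannot be lowered by more than $O(1/n)$ in \eqref{mainineq} or \eqref{divdel}.
\end{cor}

The bounds are also close to the truth in $\R^3$. The body-centered cubic lattice with unit cube has $Q=19/128$ (see \cite{SPLAG}) and $I=1/4$. Its ratio is $19/32=0.593\ldots$, while $c_3=43/72=0.597\ldots$.

We do not determine the best constant on the right of \eqref{mainineq} for a fixed $n\ge3$. Nor do we prove the conjecture of Conway and Sloane, which in our notation reads
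\[
\dv_n\ge c_n\,\frac n{2(n+2)}\,\theta_n^{2/n}.
\]
By Theorem \ref{main}, that conjecture is a strengthening of the bound for $\dl_n$ in Corollary \ref{cor}.

Section \ref{prelim} contains an integration by parts formula relating consecutive dimensions, and two estimates for a single face. The theorems and the corollary are proved in Section \ref{proofs}.

\section{Preliminary results}\label{prelim}

We begin with the form of $s$ and $e$ on a pair of dual faces. The second formula below is the well-known optimality of Delaunay interpolation \cite{Ra}.

\begin{lem}\label{local}
For all $x,y\in\R^n$ we have $e(y)\ge s(x)-|x-y|^2$. If $\tau$ is a Delaunay face, $x\in\tau^*$ and $y\in\tau$, then
\[
s(x)=R_\tau^2+|x-c_\tau|^2,\qquad e(y)=R_\tau^2-|y-c_\tau|^2 .
\]
Every representation of $y$ as a convex combination of vertices of $\tau$ attains the minimum in \eqref{se}.
\end{lem}

\begin{proof}
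For any convex combination $y=\sum_i\lambda_ip_i$ of points of $X$,
\[
\sum_i\lambda_i|p_i-y|^2=\sum_i\lambda_i|p_i-x|^2-|x-y|^2\ge s(x)-|x-y|^2 .
\]
Equality holds if $x\in\tau^*$ and all $p_i$ are vertices of $\tau$. In that case orthogonality gives $s(x)=R_\tau^2+|x-c_\tau|^2$ and $|x-y|^2=|x-c_\tau|^2+|y-c_\tau|^2$.
\end{proof}

The next lemma is our main tool. In it, $g$ and its partial derivatives are evaluated at $(s(x),e(y))$.

\begin{lem}\label{parts}
Let $g=g(s,e)$ be a $C^1$ function on $\R^2$. For $0\le k\le n-1$,
\begin{equation}\label{partseq}
\Big\langle g+\frac2{n-k}\,(s-R_\tau^2)\,\partial_sg\Big\rangle_k
=\Big\langle g-\frac2{k+1}\,(R_\tau^2-e)\,\partial_eg\Big\rangle_{k+1}.
\end{equation}
In particular, $\langle1\rangle_k=1$ for all $k$.
\end{lem}

\begin{proof}
Let $\tau\subset\sigma$ be Delaunay faces of dimensions $k$ and $k+1$. Let $\nu$ be the unit vector that is parallel to $\sigma$, orthogonal to $\tau$, and points from $\tau$ into $\sigma$. Then $-\nu$ is the outer normal of $\sigma$ at its facet $\tau$.

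We claim that $\nu$ is the outer normal of $\tau^*$ at its facet $\sigma^*$. Choose a vertex $p$ of $\tau$ and a vertex $q$ of $\sigma$ outside $\tau$. On $\tau^*$ we have $2\langle x,q-p\rangle\le|q|^2-|p|^2$, with equality on $\sigma^*$. The component of $q-p$ orthogonal to $\tau$ is a positive multiple of $\nu$, which proves the claim.

Both $c_\tau$ and $c_\sigma$ lie in $\aff\sigma\cap\aff\tau^*$. Hence $c_\sigma-c_\tau=h(\tau,\sigma)\,\nu$ for a real number $h(\tau,\sigma)$, which may be negative. Since $\nu$ is orthogonal to both $\sigma^*$ and $\tau$,
\begin{equation}\label{height}
\langle x-c_\tau,\nu\rangle=h(\tau,\sigma)=\langle y-c_\sigma,-\nu\rangle
\qquad\text{for }x\in\sigma^*,\ y\in\tau .
\end{equation}

Fix $\tau$ and $y\in\tau$, and apply the divergence theorem in $\tau^*$ to the field $g\cdot(x-c_\tau)$. By Lemma \ref{local}, its divergence is $(n-k)g+2(s-R_\tau^2)\partial_sg$. Using \eqref{height} and integrating over $y$, we get
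\begin{equation}\label{up}
\int_{\tau^*}\int_\tau\big[(n-k)g+2(s-R_\tau^2)\partial_sg\big]\,dy\,dx
=\sum_{\sigma\supset\tau}h(\tau,\sigma)\int_{\sigma^*}\int_\tau g\,dy\,dx .
\end{equation}
Now fix $\sigma$ and $x\in\sigma^*$, and apply the divergence theorem in $\sigma$ to the field $g\cdot(y-c_\sigma)$. In the same way,
\begin{equation}\label{down}
\int_{\sigma^*}\int_\sigma\big[(k+1)g-2(R_\sigma^2-e)\partial_eg\big]\,dy\,dx
=\sum_{\tau\subset\sigma}h(\tau,\sigma)\int_{\sigma^*}\int_\tau g\,dy\,dx .
\end{equation}

Sum \eqref{up} over $\tau\in\D_k$ and \eqref{down} over $\sigma\in\D_{k+1}$. On the right, both sums run once through the incident pairs $(\tau,\sigma)$ modulo $\Lambda$, so they are equal. Since $(n-k)\binom nk=(k+1)\binom n{k+1}$, this is \eqref{partseq}. Taking $g=1$ shows that $\langle1\rangle_k$ does not depend on $k$, and $\langle1\rangle_0=1$ because the Voronoi cells tile $\R^n$.
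\end{proof}

For a simplex $T$ of positive dimension, let $b_T$ be its centroid and let $a(T)^2$ be the arithmetic mean of its squared edge lengths. We fix a triangulation $\mathcal T(\tau)$ of each $\tau\in\D_k$ that uses only vertices of $\tau$. The triangulations of different faces need not be compatible.

\begin{lem}\label{face}
Let $1\le k\le n$. For $\tau\in\D_k$ and $T\in\mathcal T(\tau)$ put
\[
w_{\tau,T}=\frac{|\tau^*|\,|T|}{\binom nk\det\Lambda}.
\]
These weights are positive, their sum is $1$, and
\[
a_k^2=\sum_{\tau,T}w_{\tau,T}\,a(T)^2,\qquad D_k=\sum_{\tau,T}w_{\tau,T}\,|b_T-c_\tau|^2 .
\]
Consequently $D_k\ge0$, with equality if and only if every Delaunay $k$-face is a simplex whose centroid is its circumcenter.
\end{lem}

\begin{proof}
The sum of the weights is $\langle1\rangle_k=1$. Let $T\in\mathcal T(\tau)$ have vertices $v_0,\dots,v_k$, and let $y\in T$ have barycentric coordinates $\lambda_i$. By Lemma \ref{local},
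\[
e(y)=\sum_i\lambda_i|v_i-y|^2=\sum_{i<j}\lambda_i\lambda_j|v_i-v_j|^2 .
\]
For $i\ne j$, the mean of $\lambda_i\lambda_j$ over $T$ is $\frac1{(k+1)(k+2)}$. Since $|v_i-c_\tau|=R_\tau$ for all $i$, we also have
\[
\frac{k(k+1)}2\,a(T)^2=\sum_{i<j}|v_i-v_j|^2=(k+1)^2\big(R_\tau^2-|b_T-c_\tau|^2\big).
\]
Therefore
\[
\frac1{|T|}\int_Te=\frac k{2(k+2)}\,a(T)^2=\frac{k+1}{k+2}\big(R_\tau^2-|b_T-c_\tau|^2\big).
\]
Averaging with the weights $w_{\tau,T}$ and comparing with \eqref{ak} gives both formulas. Distinct simplices of a triangulation have distinct centroids, which gives the equality case.
\end{proof}

The last lemma and its proof are due to Coxeter, Few and Rogers \cite{CFR}. We include the argument in the form that we need.

\begin{lem}\label{angle}
If $T$ is a $k$-simplex with vertices $v_0,\dots,v_k$ and $k\ge1$, then
\[
\sum_{i=0}^k\alpha(T,v_i)\ge\theta_k\,a(T)^{-k}\,|T| .
\]
\end{lem}

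\begin{proof}
The angle $\alpha(T,v_0)$ is the integral of $\exp(-\pi|z|^2)$ over the cone spanned by the vectors $v_i-v_0$. Writing $t_0=-t_1-\dots-t_k$, we obtain
\[
\alpha(T,v_0)=k!\,|T|\int_{\R_+^k}\exp\Big(-\pi\Big|\sum_{i=0}^kt_iv_i\Big|^2\Big)\,dt_1\cdots dt_k .
\]
Since $\sum_it_i=0$, we have $|\sum_it_iv_i|^2=-\sum_{i<j}t_it_j|v_i-v_j|^2$. The mean of this expression over all orderings of the vertices is $\frac12a(T)^2\sum_it_i^2$. Convexity of the exponential and a change of scale give
\[
\frac1{k+1}\sum_{i=0}^k\alpha(T,v_i)\ge k!\,|T|\,a(T)^{-k}\int_{\R_+^k}\exp\Big(-\frac\pi2\sum_{i=0}^kt_i^2\Big)\,dt_1\cdots dt_k .
\]
Equality holds for $T=T_k$, and this identifies the constant.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{The comparison inequality}

\begin{proof}[Proof of Theorem \ref{ident}]
Lemma \ref{parts} with $g=s$ and with $g=e$ gives
\begin{align}
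2(s_k-r_k)&=(n-k)(s_{k+1}-s_k),\label{recs}\\
2(r_k-e_k)&=k\,(e_k-e_{k-1}).\label{rece}
\end{align}
Set $s_{n+1}=e_{-1}=0$. Then both formulas hold for all $0\le k\le n$, because $s_n=r_n$ and $r_0=e_0$. Adding them eliminates $r_k$:
\[
(n-k+2)\,s_k-(n-k)\,s_{k+1}=(k+2)\,e_k-k\,e_{k-1}.
\]
Multiply by $n-k+1$ and sum over $0\le k\le n$. The left side telescopes to $(n+1)(n+2)s_0$. On the right side, the coefficient of $e_k$ is
\[
(n-k+1)(k+2)-(n-k)(k+1)=n+2 .
\]
Since $s_0=Q(X)$ and $e_0=0$, this proves \eqref{energy}.

Now let $k\ge2$. Substituting $r_k=\frac{k+2}{k+1}e_k+D_k$ in \eqref{rece}, we find
\[
2D_k=\frac{(k-1)(k+2)}{k+1}\,e_k-k\,e_{k-1}=\frac{k(k-1)}{2(k+1)}\,\big(a_k^2-a_{k-1}^2\big).
\]
Together with Lemma \ref{face}, this proves \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
m_n=\frac1{n+1}\sum_{k=1}^n\frac k{2(k+2)}=\frac{n+3-2H_{n+2}}{2(n+1)} .
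\]
By Theorem \ref{ident},
\begin{equation}\label{sandwich}
m_n\,a_1^2\le Q(X)=\frac1{n+1}\sum_{k=1}^n\frac k{2(k+2)}\,a_k^2\le m_n\,a_n^2 .
\end{equation}
Since $a_n^2=\frac{2(n+2)}nI(X)$, the last term is $c_nI(X)$. The left inequality in \eqref{mainineq} follows by keeping only the term $k=n$ in \eqref{energy}.

\emph{Equality on the right.} For $n=1$, formula \eqref{energy} reads $Q=I/2$. For $n\ge2$, equality holds exactly when $D_2=\dots=D_n=0$. By Lemma \ref{face}, this means that all Delaunay cells are regular simplices. Indeed, $D_n=0$ makes them simplices, $D_2=0$ makes their $2$-faces equilateral, and the converse is clear. For $n=2$ this characterizes the hexagonal lattice. For $n\ge3$ the dihedral angle $\arccos(1/n)$ would have to equal $2\pi/m$ for an integer $m$. This angle lies strictly between $\pi/3$ and $\pi/2$, so $m=5$, which is impossible because $\cos(2\pi/5)$ is irrational.

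\emph{Sharpness on the left.} Let $B$ be the open unit ball and $A=\R^n\setminus(B+3\Z^n)$. Choose $3\Z^n$-periodic sets $X_j\subset A$ that are $(1/j)$-dense in $A$. Their functions $s$ converge uniformly to $\operatorname{dist}(\cdot,A)^2$, so
\[
3^nQ(X_j)\longrightarrow\int_B(1-|x|)^2\,dx=\frac{2\kappa_n}{(n+1)(n+2)} .
\]
Lemma \ref{local} with $x=0$ gives $e(y)\ge1-|y|^2$, and hence $3^nI(X_j)\ge2\kappa_n/(n+2)$. Thus $Q(X_j)/I(X_j)\to1/(n+1)$.

\emph{Passage to Gruber's constants.} Let $X$ be periodic. The set $L^{-1}(X\cap[-\mu,L+\mu]^n)$ has $(1+o(1))\rho L^n$ points as $L\to\infty$, and its quantization error on the unit cube is $(1+o(1))Q(X)L^{-2}$. Therefore
\begin{equation}\label{per1}
\dv_n\le\rho^{2/n}Q(X).
\end{equation}
Conversely, let $Y$ have $N$ points and $\conv Y\supset[0,1]^n$. The periodic set $Y+\Z^n$ has $\rho\le N$, and $e\le e_Y$ on the cube. Therefore
\begin{equation}\label{per2}
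\inf_X\rho^{2/n}I(X)\le\dl_n .
\end{equation}
Now \eqref{divdel} follows from \eqref{per1}, \eqref{mainineq} and \eqref{per2}.
\end{proof}

\subsection{Intrinsic volumes and asymptotics}

\begin{proof}[Proof of Theorem \ref{intr}]
The intrinsic volume $V_j$ of a polytope is the sum of the volumes of its $j$-faces, weighted by their external angles \cite[Section 4.2]{Sch}. The $(n-k)$-faces of the Voronoi cell of $p$ are the faces $\tau^*$ with $\dim\tau=k$ and $p\in\tau$. The normal cone at $\tau^*$ is spanned by $\tau-p$, so the external angle is $\alpha(\tau,p)$. Vertex angles are additive over $\mathcal T(\tau)$, so Lemma \ref{angle} gives
\[
W_{n-k}(X)=\frac1{\det\Lambda}\sum_{\tau\in\D_k}|\tau^*|\sum_p\alpha(\tau,p)
\ge\binom nk\theta_k\sum_{\tau,T}w_{\tau,T}\,a(T)^{-k}.
\]
The function $t\mapsto t^{-k/2}$ is convex. By Lemma \ref{face} and then \eqref{mono},
\begin{equation}\label{Wk}
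W_{n-k}(X)\ge\binom nk\theta_k\,a_k^{-k}\ge\binom nk\theta_k\,a_n^{-k}.
\end{equation}
This is the first inequality in \eqref{intrineq}. Every circumradius is at most $\mu$ and $D_n\ge0$, so
\begin{equation}\label{cover}
I(X)=e_n\le\frac{n+1}{n+2}\,r_n\le\frac{n+1}{n+2}\,\mu^2 ,
\end{equation}
which gives the second.

Since $\theta_1=1$, the first step of \eqref{Wk} with $k=1$ says that $a_1\ge n/W_{n-1}(X)$. With \eqref{sandwich} this proves the left side of \eqref{twosided}. The right side follows from \eqref{mainineq} and \eqref{cover}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $k=n$, inequality \eqref{intrineq} reads $\rho^{2/n}I(X)\ge\frac n{2(n+2)}\theta_n^{2/n}$. The first claim follows from \eqref{per2}.

By \eqref{divdel}, the lower bound in \eqref{zador} and the upper bound in \eqref{ms},
\[
\frac1{c_n}\le\frac{\dl_n}{\dv_n}\le\frac{\Gamma(n+2+\frac2n)}{(n+1)!}.
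\]
Both outer terms equal $1+\frac{2\log n}n+O(\frac1n)$, which gives the estimate for the ratio. By \eqref{zador} and Stirling's formula, $\dv_n=\frac n{2\pi e}+O(\log n)$, and the estimate for the difference follows. Finally, by \eqref{per1} and \eqref{per2}, any constant that is admissible on the right of \eqref{mainineq} is at least $\dv_n/\dl_n$.
\end{proof}

\begin{rmk}
If $X$ is a lattice, the left side of \eqref{mainineq} improves to $I(X)/2\le Q(X)$, by the classical method of dithering \cite{ZF}. Let $U$ be uniform in the Voronoi cell of the origin, let $q$ be the lattice point nearest to $y+U$, and put $U'=y+U-q$. For each $y$ the vector $U'$ is uniform in the same cell, which is centrally symmetric. Hence $\mathbb E\,q=y$ and $e(y)\le\mathbb E|U-U'|^2$. If $y$ is uniform modulo $X$ and independent of $U$, then $U$ and $U'$ are independent, so $I(X)\le2Q(X)$. Every lattice therefore satisfies
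\[
\frac12\le\frac{Q(X)}{I(X)}\le c_n ,
\]
with equality on the left for $\Z^n$.
\end{rmk}

\end{document}
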